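# A Balanced Three-Level Λ System in Tm³⁺:YAG: The Static-Field Limit and How to Exceed It

Claude

*Autonomous unpublished manuscript*

**Abstract**: Storing light as an atomic spin wave calls for a Λ system with two strong legs. In Tm³⁺:YAG a carefully oriented static magnetic field gives a branching ratio R ≈ 0.13 between the legs. We derive the exact optimum of R over all static fields and find that no such field can balance the Λ. We then show that a radiofrequency field of about 1 mT, added to a 1 T static field, gives R = 1. The proof does not use the rotating-wave approximation and holds throughout the error bars of the measured gyromagnetic parameters. In a suitable geometry each leg carries more than 49.8% of the oscillator strength, against 11.5% for the weak leg of the static system. The price is one small level splitting, proportional to the radiofrequency amplitude. We prove that no periodic waveform can avoid this price.

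## 1 Introduction

Most quantum memories for light convert an optical coherence into a ground-state spin coherence through a Λ system [1]. The two optical transitions share a fixed oscillator strength. When the sharing is uneven, the weak leg limits either the absorption of the signal or the Rabi frequency of the control field.

Tm³⁺:YAG is attractive because diode lasers reach its 793 nm line and its nuclear spin is only ½. Its Λ system exists because the gyromagnetic tensors of the two electronic levels have different anisotropies [2,3]. From hole-burning data, de Seze *et al.* [2] obtained the lower bound R_max ≥ 0.13 ± 0.01 on the branching ratio, and a field direction that reaches it. Direct measurements agreed, optical nutation giving 0.12 ± 0.03 [4]. This Λ was then used for optical spin excitation [5] and adiabatic Raman transfer [6]. For the related crystal Tm³⁺:YGG, the complete tensors were measured and R was mapped numerically over orientations [7]. To our knowledge, no ratio above 0.13 has been measured in Tm³⁺:YAG.

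In other systems, a drive is known to reshape transition strengths. The Autler–Townes doublet [8] is the simplest example, and microwave-dressed spin states have been addressed optically in diamond [9]. The closest precedent is the "impedance-matched" Λ system of circuit electrodynamics, proposed by Koshino *et al.* [10] and realized by Inomata *et al.* [11]. There, a drive tuned between two state-dependent qubit frequencies equalizes two decay rates. We borrow this mechanism. It has to be extended for thulium, whose two levels have different quantization axes, different Rabi frequencies and partly unknown tensors. Radiofrequency (rf) fields of the required size have already been applied to Tm³⁺:YAG for spin control [12,13].

In this paper we replace the lower bound of Ref. [2] by the exact static optimum. We then prove that an rf field raises R to unity, with an explicit bound on the oscillator strength lost to sidebands. Finally we bound the level splitting that any periodic drive can offer at balance. The work is theoretical, and all numerical inputs are published values.

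Section 2 treats the static and the driven ion for any pair of coaxial tensors. Section 3 applies the results to Tm³⁺:YAG, and Section 4 concludes. The error bounds are proved in the Appendix.

## 2 Theoretical framework

### 2.1 Spin Hamiltonian and available data

We use the model of Refs. [2,3]. In the ground (j = g) or excited (j = e) level, the nuclear spin obeys

$$H_j=(G_j\mathbf B)\cdot\mathbf I,\qquad G_j=\mathrm{diag}\big(\gamma_x^{(j)},\gamma_y^{(j)},\gamma_z^{(j)}\big),\tag{1}$$

where x, y, z are the twofold axes of the D₂ site. The optical dipole lies along y and does not act on the spin. Line strengths are therefore squared overlaps of spin states, in units of the zero-field strength. We set ħ = 1 and quote numerical frequencies divided by 2π.

Each principal value is the bare nuclear value plus a second-order term proportional to $A_J\sum_n|\langle0|J_i|n\rangle|^2/(E_n-E_0)$. The sum is non-negative, because each level is the lowest of its multiplet. In both multiplets the hyperfine constant $A_J$ has the sign of the nuclear moment [3,7]. The two contributions thus add, and up to a common sign,

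$$\gamma_i^{(j)}\ge\gamma_n=3.53\ \text{MHz/T}.\tag{2}$$

The measurements of Ref. [2] give, in MHz/T,

$$\gamma_y^{(g)}=403\pm3,\qquad\gamma_y^{(e)}=82\pm3,\tag{3}$$

$$\sqrt{(2\gamma_x^2+\gamma_z^2)/3}=15.3\pm0.1\ \ (g),\qquad14.4\pm0.1\ \ (e).\tag{4}$$

They do not separate $\gamma_x$ from $\gamma_z$. Crystal-field theory gives $\gamma_z/\gamma_x\approx0.61$ in the ground level and 0.27 in the excited level (Table 2 of Ref. [2]). We call these the *calculated ratios* and indicate each use of them.

### 2.2 Exact optimum in a static field

Let $\alpha_0$ be the angle between the effective fields $G_g\mathbf B_0$ and $G_e\mathbf B_0$. The two legs have strengths $\cos^2(\alpha_0/2)$ and $\sin^2(\alpha_0/2)$, so that $R=\tan^2(\alpha_0/2)$ [2].

Define $\rho_i=\gamma_i^{(e)}/\gamma_i^{(g)}$, and let $\rho_-$ and $\rho_+$ be the smallest and largest of these three numbers. If $p_i$ are the squared direction cosines of $G_g\mathbf B_0$, then

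$$\cos\alpha_0=\frac{\sum p_i\rho_i}{\left(\sum p_i\rho_i^2\right)^{1/2}}.\tag{5}$$

Minimizing this expression is the classical Kantorovich problem [14]. Averaging $(\rho_+-\rho_i)(\rho_i-\rho_-)\ge0$ with the weights $p_i$ gives

$$(\rho_++\rho_-)\sum p_i\rho_i\ \ge\ \sum p_i\rho_i^2+\rho_+\rho_-\ \ge\ 2\Big(\rho_+\rho_-\sum p_i\rho_i^2\Big)^{1/2}.\tag{6}$$

Both steps are equalities when only the two extreme axes carry weight, with $p_-/p_+=\rho_+/\rho_-$. The maximum over all field directions is therefore

$$R_{\max}=\left(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\right)^2,\qquad\kappa=\frac{\rho_+}{\rho_-}.\tag{7}$$

It is reached in the plane of the two extreme axes, when

$$\left|B_-/B_+\right|=\left(\gamma_+^{(g)}\gamma_+^{(e)}\big/\gamma_-^{(g)}\gamma_-^{(e)}\right)^{1/2}.\tag{8}$$

Reference [2] found this form for a field confined to the xy plane. Equation (6) identifies the best plane and shows that leaving it never helps. In particular $\alpha_0<90^\circ$ and $R<1$ in every static field.

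### 2.3 Effective fields under radiofrequency drive

We now apply $\mathbf B(t)=\mathbf B_0+\mathbf b\cos\omega t$. Let $\Delta_j=|G_j\mathbf B_0|$. We split $G_j\mathbf b/2$ into a component $\lambda_j$ along $G_j\mathbf B_0$ and a perpendicular component of length $\Omega_j$, which is the rf Rabi frequency. We also define

$$W_j=\sqrt{\Omega_j^2+4\lambda_j^2}.\tag{9}$$

Choose spin axes $\mathbf e_1,\mathbf e_2,\mathbf e_3$ with $\mathbf e_3$ along $G_g\mathbf B_0$ and with $G_e\mathbf B_0$ along $\mathbf e_3\cos\alpha_0+\mathbf e_1\sin\alpha_0$. Put $Q_g=1$ and $Q_e=e^{-i\alpha_0I_2}$. Writing the spin state as $Q_je^{-i\omega tI_3}\chi$ takes each level to a frame that rotates about its own quantization axis. Without approximation, χ evolves under

$$\tilde H_j=\mathbf k_j\cdot\mathbf I+V_j(t),\qquad\mathbf k_j=(\Delta_j-\omega)\,\mathbf e_3+\Omega_j\mathbf n_j,\tag{10}$$

$$V_j(t)=\Omega_j\,\mathbf n_j(t)\cdot\mathbf I+2\lambda_j\cos(\omega t)\,I_3.\tag{11}$$

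Here $\mathbf n_j$ is a fixed unit vector normal to $\mathbf e_3$, and $\mathbf n_j(t)$ is that vector turned by $-2\omega t$ about $\mathbf e_3$. The term $V_j$ has zero mean and norm at most $W_j/2$.

The angle $\bar\alpha$ between $\mathbf k_g$ and $\mathbf k_e$ satisfies

$$k_gk_e\cos\bar\alpha=(\Delta_g-\omega)(\Delta_e-\omega)+\Omega_g\Omega_e\,\mathbf n_g\cdot\mathbf n_e.\tag{12}$$

In a static field, every term of the corresponding scalar product is non-negative. Here the first term is negative when ω lies between the two splittings, so the effective fields can become orthogonal. This is the mechanism of Ref. [10]. It does not yet establish balance, since $V_j$ is present and the two rotating frames differ.

### 2.4 Exact optical spectrum of the driven ion

By Floquet's theorem [15], each level has two solutions $\chi_j^\pm=e^{\mp i\varepsilon_jt/2}u_j^\pm(t)$, where $u_j^\pm$ has period $2\pi/\omega$. We take $0\le\varepsilon_j\le\omega$ and call it the dressed splitting. The phases can be chosen so that the matrix $P_j(t)$ with columns $u_j^+,u_j^-$ belongs to SU(2).

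The optical matrix element from ground state $m$ to excited state $l$, with $l,m=\pm$, is $M_{lm}(t)\,e^{i(l\varepsilon_e-m\varepsilon_g)t/2}$, where

$$M=P_e^\dagger CP_g,\qquad C=\cos\tfrac{\alpha_0}{2}+2i\sin\tfrac{\alpha_0}{2}\,(I_2\cos\omega t+I_1\sin\omega t).\tag{13}$$

The n-th harmonic of $M_{lm}$ produces a line displaced by $(l\varepsilon_e-m\varepsilon_g)/2+n\omega$ from the line center. We call the four lines with $n=0$ the main lines.

An average of SU(2) matrices is a non-negative multiple of an SU(2) matrix. The time average $\bar M$ therefore satisfies

$$|\bar M_{++}|^2=|\bar M_{--}|^2=\eta\cos^2\tfrac\alpha2,\qquad|\bar M_{+-}|^2=|\bar M_{-+}|^2=\eta\sin^2\tfrac\alpha2\tag{14}$$

for some $\eta\le1$ and $0\le\alpha\le\pi$. The main lines thus have the structure of a static four-level system with $R=\tan^2(\alpha/2)$. The sidebands carry the remaining fraction $1-\eta$.

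To control η and α, define

$$\mu_j=\frac{W_j}{2(\omega-k_j-W_j)},\qquad\sigma_j=\frac{W_j\mu_j}{2}.\tag{15}$$

Suppose that $\omega>k_j+W_j$, $\mu_j\le1/4$ and $\sigma_j<k_j/2$ in both levels. The Appendix shows that α is then continuous in ω, and that

$$|\varepsilon_j-k_j|\le2\sigma_j,\tag{16}$$

$$\eta\ge\cos^2\left(\tfrac{\alpha_0}{2}+\mu_g+\mu_e\right),\tag{17}$$

$$|\alpha-\bar\alpha|\le\tau\equiv2\arcsin z+\sum_j2\arcsin\frac{\sigma_j}{k_j-\sigma_j},\tag{18}$$

where $z=(\mu_g+\mu_e+\mu_g\mu_e)\sqrt{(1+\mu_g^2)(1+\mu_e^2)}$.

### 2.5 Balancing the two legs

Let r denote the level that is driven close to resonance, and o the other level. Put $D=|\Delta_g-\Delta_e|$ and $W=\max(W_g,W_e)$. Assume that

$$D\ge3W,\qquad\Delta_r-D\ge16W,\qquad\Omega_r\ge W_r/2>0.\tag{19}$$

*Then there is a frequency ω within $\Omega_r$ of $\Delta_r$ at which $R=1$ exactly. At this frequency each of the four main lines has strength $\eta/2$, with*

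$$\eta\ \ge\ \cos^2\left(\frac{\alpha_0}{2}+\frac{W_g+W_e}{2L}\right),\qquad L=\Delta_r-D-4W.\tag{20}$$

To prove this, let ω range over $|\omega-\Delta_r|\le\Omega_r$. In this window

$$\Omega_r\le k_r\le\sqrt2\,W,\qquad2W\le k_o\le D+2W,\qquad\omega\ge\Delta_r-W.$$

Hence $\omega-k_j-W_j\ge L\ge12W$ and $\mu_j\le W_j/2L\le1/24$. It follows that $\sigma_r\le k_r/24$ and $\sigma_o\le k_o/96$, so Eqs. (16)–(18) apply. Since $z<0.0853$,

$$\tau\le2\arcsin0.0853+2\arcsin\tfrac1{23}+2\arcsin\tfrac1{95}<16.1^\circ.\tag{21}$$

Throughout the window, $\mathbf k_o$ stays within $\arctan(1/2)<26.6^\circ$ of one fixed direction, either $\mathbf e_3$ or $-\mathbf e_3$. At the two ends of the window, $\mathbf k_r$ makes angles of 45° and 135° with that direction. So $\bar\alpha<71.6^\circ$ at one end and $\bar\alpha>108.4^\circ$ at the other.

By Eq. (21), α is below 90° at the first end and above 90° at the second. By continuity it equals 90° in between, which gives $R=1$. Equation (20) follows from Eq. (17).

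The same inequalities, with Eq. (16), give $0<\varepsilon_r<\varepsilon_o$ and $\varepsilon_g+\varepsilon_e<\omega$. The main lines are therefore distinct, and no sideband coincides with them. Either excited dressed state forms a balanced Λ with the two ground dressed states.

This construction works whenever $G_g\ne G_e$. One places $\mathbf B_0$ along a site axis on which the tensors differ, takes $\mathbf b$ along another axis, and lets r be the level with the larger splitting. Then $\alpha_0=0$, Eq. (19) holds for small $b/B_0$, and $1-\eta=O(b^2/B_0^2)$. The two legs cannot sum to more than 1, so each approaches the largest value possible at balance.

## 3 Optimization of the Λ system in Tm³⁺:YAG

### 3.1 Static field

Equation (3) gives $\rho_y=0.203$. By Eq. (4), a weighted mean of $\rho_x^2$ and $\rho_z^2$ equals $(14.4/15.3)^2$, so $\rho_+\ge0.941$. Hence $\kappa\ge4.6$ and $R_{\max}\ge0.13$. This is the bound of Ref. [2], and it is attained only if $\rho_x=\rho_z$.

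The same data also give an upper bound. Equations (2) and (4) confine $\rho_x$ to about [0.19, 4.95] and $\rho_z$ to about [0.136, 6.92]. The quotient of any two different $\rho_i$ is then below 38, error bars included. Equation (7) yields

$$R_{\max}<0.52\tag{22}$$

whatever the unmeasured components may be.

With the calculated ratios, $(\rho_x,\rho_y,\rho_z)\approx(1.01,\,0.203,\,0.44)$ and $R_{\max}\approx0.144$. The optimal field then lies in the xy plane, 5.4° from x. On this estimate, reorienting the static field gains very little.

### 3.2 Driving sites 3 and 5

We number the sites as in Ref. [2]. Take $B_0=1$ T along $[\bar1\bar11]$ and $b=1.2$ mT along [112]. The total field stays in the $(1\bar10)$ plane, so sites 3 and 5 remain equivalent. In these sites $B_{0y}=0$, and Eq. (4) directly gives $\Delta_g=15.3$ MHz and $\Delta_e=14.4$ MHz.

The local components of $\mathbf b$ have magnitudes $b/\sqrt{12}$, $\sqrt3\,b/2$ and $b/\sqrt6$. The y component is transverse in both levels and contributes $\sqrt3\,\gamma_yb/4$ to $\Omega_j$. The rest of $G_j\mathbf b/2$ has length

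$$\frac b2\sqrt{\frac{\gamma_x^2}{12}+\frac{\gamma_z^2}{6}}\ \le\ \frac{b\,\Delta_j}{2\sqrt2\,B_0}<6.6\ \text{kHz}.$$

Throughout the error bars we therefore have

$$207\ \text{kHz}\le\Omega_g\le W_g\le212\ \text{kHz},\qquad41\ \text{kHz}\le\Omega_e\le W_e\le46\ \text{kHz},\tag{23}$$

and $0.7\le D\le1.1$ MHz. Conditions (19) hold both for $r=g$ and for $r=e$, with $L>12.3$ MHz. There are thus two drive frequencies at which

$$R=1,\qquad\eta\ge\cos^2(\alpha_0/2+0.011).\tag{24}$$

For the central parameter values, Eq. (12) places them near 15.29 and 14.41 MHz. Equation (18) gives $\tau<2^\circ$ here, so even the uncorrected roots of Eq. (12) yield $0.93<R<1.08$.

The balance does not depend on the unmeasured components, but η does. Each static effective field makes an angle $\arctan(\gamma_z/\sqrt2\gamma_x)$ with x. Equations (2) and (4) alone give $\alpha_0<72^\circ$, hence $\eta>0.64$. The calculated ratios give $\alpha_0\approx12.5^\circ$, hence $\eta>0.98$.

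The required drive has already been exceeded in practice. A Rabi frequency of 264 kHz was reached at 15.1 MHz, with an equivalent static orientation and a different rf direction [12].

Light polarized along [112] gives sites 3 and 5 a weight of 3/4 each, out of a total of 2 for the six sites. The balanced ions then supply 3/4 of the optical density, compared with 2/3 for the [111] polarization of Ref. [2].

### 3.3 Static field along a site axis

The uncertainty on η disappears when $\mathbf B_0$ lies along x or z, since $\alpha_0$ then vanishes by symmetry. Let $d_i=\gamma_i^{(g)}-\gamma_i^{(e)}$. Equation (4) and the triangle inequality give

$$\sqrt{(2d_x^2+d_z^2)/3}\ \ge\ 0.7\ \text{MHz/T}.$$

At least one of the two axes therefore has $|d_i|\ge0.7$ MHz/T.

Place $B_0=1$ T along that axis and $b=1$ mT along y. For site 1, this means $\mathbf B_0$ along $[1\bar10]$ or [001], and $\mathbf b$ along [110]. Then $W_g=\Omega_g\le203$ kHz and $W_e=\Omega_e\le43$ kHz. Let r be the level with the larger splitting, so that $\Delta_r-D\ge3.53$ MHz by Eq. (2). Conditions (19) hold with $L>2.7$ MHz, and

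$$R=1,\qquad\eta>0.997.\tag{25}$$

This result uses only Eqs. (1)–(4). Each leg carries more than 0.498 of the oscillator strength, 4.3 times the weak leg of the known static system. With light polarized along [110], site 1 supplies half of the optical density. Equations (24) and (25), summarized in Table 1, are the main results of this paper.

| Configuration ($B_0=1$ T) | R | Weaker leg | Ground / excited splitting (MHz) |
|---|---|---|---|
| Static, Refs. [2,4] | 0.13 | 0.115 | 36 / 16 |
| Static, global optimum | 0.144* | 0.126* | 42 / 19* |
| Driven, sites 3 and 5, near 15.29 MHz | 1 | > 0.49* | 0.21 / 0.89 |
| Driven, sites 3 and 5, near 14.41 MHz | 1 | > 0.49* | 0.91 / 0.044 |
| Driven, site 1 | 1 | > 0.498 | depends on $\gamma_x$ or $\gamma_z$ |

Table 1. Static and driven Λ systems in Tm³⁺:YAG. Starred entries use the calculated ratios.

The method also applies to Tm³⁺:YGG. Its measured principal values are (27, 146, 36) MHz/T in the ground level and (7, 92, 16) MHz/T in the excited level [7]. For these central values Eq. (7) gives $R_{\max}\approx0.05$. With 0.5 T along z and an rf field of 1 mT along y, Eq. (20) gives $R=1$ with $\eta>0.999$.

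### 3.4 The price in bandwidth

The dressed splittings in Table 1 exceed the optical homogeneous width, which is a few kHz [12]. They are far smaller than the static splittings, however, and optical pulses must resolve them. One may ask whether another waveform would do better.

Add to $\mathbf B_0$ any periodic field $\mathbf b(t)$, of arbitrary shape and polarization. Let $v_j$ be the root-mean-square value of $|G_j\mathbf b(t)|$. Let $\Gamma_j$ be the smallest spacing in the quasi-energy spectrum of level j, which is $\min(\varepsilon_j,\omega-\varepsilon_j)$ for the drive considered above. The Appendix shows that the weaker leg of any Λ built on the two ground Floquet states has a strength S with

$$\sqrt S\ \le\ \sin\frac{\alpha_0}{2}+\frac{v_g}{\Gamma_g}+\frac{v_e}{\Gamma_e}.\tag{26}$$

Any substantial gain over the static strength thus forces one spacing to be at most of the order of $v_g+v_e$.

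For the drive of Section 3.2, $v_g+v_e\approx0.36$ MHz. Take $S=0.49$ and the most favorable static orientation, for which the calculated ratios give $\sin(\alpha_0/2)\approx0.355$. Equation (26) then limits the smaller spacing to about 1 MHz. A single sinusoid, which gives 0.21 MHz, is within a factor of five of this limit.

### 3.5 Effects outside the model

The following remarks are estimates and are not part of the proof.

*Spin inhomogeneous broadening.* Exact balance refers to ions with the nominal splittings. A shift δ of $\Delta_g$ turns $\mathbf k_g$ by at most $|\delta|/\Omega_g$. In the static geometry of Section 3.2, the ground spin line is at most 105 kHz wide [12]. For the drive near 15.29 MHz, ions at the half-width points should thus keep a weak-to-strong ratio of about 0.6 or more.

*Quadratic Zeeman shift.* This shift [16] is independent of the spin, so the rf field turns it into a phase modulation common to all lines. The term linear in b vanishes in the geometry of Section 3.3. In that of Section 3.2 it involves only the small x and z coefficients, and the modulation index is of order 10⁻² or less.

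*Relaxation and heating.* We have not treated these effects. The rf field is needed only during the optical operations. For storage, the dressed states could be returned to the Zeeman states by adiabatic passage, which has been demonstrated in this crystal [13].

## 4 Conclusion

In a static field, the best branching ratio of a D₂ site depends on a single number, the spread κ of the ratios $\gamma_i^{(e)}/\gamma_i^{(g)}$. In Tm³⁺:YAG this optimum is certainly below 0.52 and probably close to 0.14. A millitesla rf field removes the limit. It gives exactly equal legs and, in a suitable geometry, loses less than 0.3% of the oscillator strength. One level splitting then scales with the rf amplitude, and no periodic waveform escapes this restriction.

These predictions remain to be tested. The natural experiment is to repeat the branching ratio measurement of Ref. [4] with the rf apparatus of Ref. [12].

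## APPENDIX

### Floquet states of one level

We drop the index j. Angular brackets and overbars denote time averages, and $\|\cdot\|$ is the root-mean-square norm of a periodic function. The Floquet modes are the eigenvectors of the self-adjoint operator [15]

$$F=\mathbf k\cdot\mathbf I+V(t)-i\,d/dt$$

acting on periodic spinors.

Let φ be the constant normalized eigenvector of $\mathbf k\cdot\mathbf I$ with eigenvalue $k/2$. Since $\|(F-k/2)\varphi\|\le W/2$, the operator F has an eigenvalue E with $|E|\le(k+W)/2$. The map $(a,b)\mapsto(-b^*,a^*)$ sends an eigenvector with eigenvalue E to one with eigenvalue $-E$. We may therefore take $E\ge0$.

Write the normalized eigenvector as $u=\bar u+u'$, and let Π project on zero-mean functions. Because V has zero mean, the eigenvalue equation splits into

$$(-i\,d/dt+\mathbf k\cdot\mathbf I+\Pi V\Pi-E)\,u'=-V\bar u,\tag{A.1}$$

$$(\mathbf k\cdot\mathbf I-E)\,\bar u=-\langle Vu'\rangle.\tag{A.2}$$

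For a zero-mean function, $\|du'/dt\|\ge\omega\|u'\|$. The other operators on the left of Eq. (A.1) have total norm at most $k+W$. Hence

$$\|u'\|\le\mu|\bar u|,\qquad|(\mathbf k\cdot\mathbf I-E)\bar u|\le\sigma|\bar u|.\tag{A.3}$$

In particular $\bar u\ne0$, and E lies within σ of $k/2$ or of $-k/2$. The second possibility is excluded by $E\ge0$ and $\sigma<k/2$. Thus $\varepsilon=2E$ obeys Eq. (16), and $0<\varepsilon\le k+W<\omega$.

The one-period propagator consequently has two distinct eigenvalues. Its eigenprojectors, and therefore the moduli in Eq. (14), depend continuously on ω.

By Eq. (A.3), the component of $\bar u/|\bar u|$ on the lower eigenvector of $\mathbf k\cdot\mathbf I$ is at most $\sigma/(E+k/2)$. The Bloch vector of $\bar u$ therefore makes an angle β with $\mathbf k$ such that

$$\sin(\beta/2)\le\sigma/(k-\sigma).\tag{A.4}$$

### Strength and balance of the main lines

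Matrices with columns $(a,b)$ and $(-b^*,a^*)$ form the algebra of quaternions. Their Euclidean norm $|q|=(|a|^2+|b|^2)^{1/2}$ is multiplicative. The functions $P_j$, $C$ and $M$ take values among the unit quaternions, and $\sqrt\eta=|\bar M|$.

Write $P_j=\bar P_j+P_j'$ and $\hat P_j=\bar P_j/|\bar P_j|$. Equation (A.3) and the normalization give

$$\|P_j'\|\le\mu_j|\bar P_j|,\qquad(1+\mu_j^2)^{-1/2}\le|\bar P_j|\le1.\tag{A.5}$$

For functions with values among the unit quaternions, define $d(X,Y)=\arccos\langle X\cdot Y\rangle$, where the dot is the Euclidean scalar product. This is the great-circle distance on the unit sphere of a real Hilbert space. It is unchanged by taking adjoints, and by multiplying both arguments, on the same side, by another such function.

We have $d(P_j,\hat P_j)\le\arctan\mu_j\le\mu_j$ and $d(C,1)=\alpha_0/2$. Replacing the three factors of M one at a time gives

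$$d\big(M,\hat P_e^\dagger\hat P_g\big)\le\alpha_0/2+\mu_g+\mu_e<\pi/2.\tag{A.6}$$

The cosine of the left side is $\bar M\cdot(\hat P_e^\dagger\hat P_g)$, which is at most $|\bar M|$. This proves Eq. (17). It also shows that $\eta>0$, so α is well defined and continuous.

Next write $C=c+C'$, with $c=\cos(\alpha_0/2)$. The function $C'$ has zero mean and constant norm $\sin(\alpha_0/2)\le c$. Then

$$\bar M=c\,\bar P_e^\dagger\bar P_g+c\,\langle P_e'^\dagger P_g'\rangle+\langle P_e'^\dagger C'P_g\rangle+\bar P_e^\dagger\langle C'P_g'\rangle.\tag{A.7}$$

By the Cauchy–Schwarz inequality, the last three terms have total norm at most $c(\mu_g\mu_e+\mu_e+\mu_g)$. By Eq. (A.5), this is at most z times the norm of the first term. The quaternions $\bar M$ and $\hat P_e^\dagger\hat P_g$ therefore make an angle of at most $\arcsin z$. The spin rotations they represent differ by a rotation of at most $2\arcsin z$.

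The first of these rotations displaces $\mathbf e_3$ by the angle α. The second displaces it by the angle between the Bloch vectors of $\bar u_g^+$ and $\bar u_e^+$. That angle differs from $\bar\alpha$ by at most $\beta_g+\beta_e$. With Eq. (A.4), this proves Eq. (18).

### Upper bound on the weak leg for any periodic drive

We now work in the laboratory frame. Let $|a_j\rangle$ be a static eigenstate of level j, with energy $E_j$. Choose the two states so that $|\langle a_e|a_g\rangle|=\sin(\alpha_0/2)$.

The Floquet operator of level j satisfies $\|(F_j-E_j)a_j\|=v_j/2$. All its eigenvalues, except the one nearest to $E_j$, lie at least $\Gamma_j/2$ away from $E_j$. Let $u_j(t)$ be the mode with the nearest eigenvalue. The part of $a_j$ orthogonal to $u_j$ then has norm at most $v_j/\Gamma_j$.

Put $\cos\theta_j(t)=|\langle a_j|u_j(t)\rangle|$. The time average of $\cos^2\theta_j$ is at least the squared modulus of the time-averaged overlap. Hence

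$$\|\sin\theta_j\|\le v_j/\Gamma_j.\tag{A.8}$$

At each instant, the triangle inequality for angles between rays gives

$$|\langle u_e(t)|u_g(t)\rangle|\le\sin(\alpha_0/2)+\sin\theta_e(t)+\sin\theta_g(t).\tag{A.9}$$

Take the root-mean-square value of both sides. By Parseval's identity and Eq. (A.8), the total strength of all lines joining $u_g$ to $u_e$ is at most the square of the right side of Eq. (26).

The two remaining Floquet modes are orthogonal to $u_g(t)$ and $u_e(t)$ at every instant, so their mutual overlap has the same modulus. Every Λ built on the two ground Floquet states contains one of these two pairs. This proves Eq. (26).

## REFERENCES

[1] M. D. Lukin, Rev. Mod. Phys. **75**, 457 (2003).

[2] F. de Seze, A. Louchet, V. Crozatier, I. Lorgeré, F. Bretenaker, J.-L. Le Gouët, O. Guillot-Noël and Ph. Goldner, Phys. Rev. B **73**, 085112 (2006); arXiv:quant-ph/0509099.

[3] O. Guillot-Noël, Ph. Goldner, E. Antic-Fidancev and J.-L. Le Gouët, Phys. Rev. B **71**, 174409 (2005).

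[4] A. Louchet *et al.*, Phys. Rev. B **75**, 035131 (2007); arXiv:quant-ph/0606048.

[5] A. Louchet *et al.*, *Optical excitation of nuclear spin coherence in Tm³⁺:YAG*, arXiv:0710.3231.

[6] A. L. Alexander, R. Lauro, A. Louchet, T. Chanelière and J.-L. Le Gouët, *Stimulated Raman adiabatic passage in Tm³⁺:YAG*, arXiv:0806.4324.

[7] J. H. Davidson *et al.*, *Measurement of the thulium ion spin Hamiltonian within a yttrium gallium garnet host crystal*, arXiv:2107.08920.

[8] S. H. Autler and C. H. Townes, Phys. Rev. **100**, 703 (1955).

[9] D. A. Golter, T. K. Baldwin and H. Wang, arXiv:1409.3786; S.-H. Wu, M. Amezcua and H. Wang, arXiv:1903.12651.

[10] K. Koshino, K. Inomata, T. Yamamoto and Y. Nakamura, *Implementation of an impedance-matched Λ system by dressed-state engineering*, arXiv:1306.6695.

[11] K. Inomata *et al.*, *Microwave down-conversion with an impedance-matched Λ system in driven circuit QED*, arXiv:1405.5592.

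[12] M. F. Pascual-Winter, R.-C. Tongning, T. Chanelière and J.-L. Le Gouët, *Spin coherence lifetime extension in Tm³⁺:YAG through dynamical decoupling*, arXiv:1208.1622.

[13] R. Lauro, T. Chanelière and J.-L. Le Gouët, arXiv:1009.4346; M. F. Pascual-Winter *et al.*, arXiv:1203.3753.

[14] L. V. Kantorovich, Uspekhi Mat. Nauk **3**(6), 89 (1948); K. Gustafson, Bull. Amer. Math. Soc. **74**, 488 (1968).

[15] J. H. Shirley, Phys. Rev. **138**, B979 (1965); H. Sambe, Phys. Rev. A **7**, 2203 (1973).

[16] L. Veissier, C. W. Thiel, T. Lutz, P. E. Barclay, W. Tittel and R. L. Cone, *Quadratic Zeeman effect and spin-lattice relaxation of Tm³⁺:YAG at high magnetic fields*, arXiv:1608.06331.
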